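\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\num}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\rem}{\medskip\noindent{\it Remark.}\ }
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\title[Exponents and their higher moments]{Exponents of a reduced plane
curve singularity and their higher moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exponents, resolution graph, Bernoulli moments, cumulants}
\subjclass{32S35, 32S40}
\begin{document}
\maketitle

\noindent
Let $f:(\C^2,0)\to(\C,0)$ define a reduced singular plane curve, let
$\alpha_1\le\dots\le\alpha_\mu$ be its {\it exponents} in the sense of
Steenbrink [9], and let $V_f$ be their variance. For irreducible $f$,
M.~Saito [7] expressed the exponents by the Puiseux pairs, and deduced the
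inequality $12V_f\le\alpha_\mu-\alpha_1$ conjectured by Hertling [4].
Br\'elivet [2] extended this inequality to all plane curves. It is now known
to fail in four variables, see [1], [5].

Br\'elivet and Hertling [3] made this inequality the first of an infinite
series. They introduced the {\it Bernoulli moments} $\Gamma_{2k}(f,\nu)$,
which depend on a real parameter $\nu$, and considered the condition
\[
(-1)^k\Gamma_{2k}(f,\nu)\ge0\quad\text{for all }k.\tag{$*$}
\]
It gets stronger as $\nu$ decreases. They conjectured $(*)$ for
$\nu=\alpha_\mu-\alpha_1$, proved this for quasihomogeneous and hyperbolic
singularities, and obtained $(*)$ with $\nu=2$ for irreducible curves.

In this note we extend Saito's formula to all reduced plane curves, cf.\
Theorem (1.5). The spectrum is written as a quasihomogeneous term plus one
term for each edge of the resolution graph, given by a Euclidean algorithm.
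Our main result is an application of it: {\it for every reduced plane curve,
$(*)$ holds if and only if $\nu\ge12V_f$.} See (5.2). This contains the
conjecture of [3] for curves and goes well beyond it, since
$\alpha_\mu-\alpha_1$ can be close to $2$ while $12V_f$ is close to $1$.

We then consider a still stronger inequality. Let $\rho_k$ be the $2k$-th
cumulant of the exponents divided by that of the uniform distribution on
$[0,1]$, so that $\rho_1=12V_f$. We show that {\it $\rho_k\le\rho_1$ for all
$k$, with the possible exception of finitely many topological types.} See
(6.1). There is no exception for $k\le3$. We do not know whether there are
any for $k\ge4$.

\sect{1. Exponents}

\num{1.1.}
The exponents lie in $(0,2)$ and are symmetric about $1$. Put
$\chi_f(t)=\sum_it^{\alpha_i}$ and $V_f=\mu^{-1}\sum_i(\alpha_i-1)^2$.

Fix an embedded resolution of $f$ by point blow-ups. Its dual graph is a
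tree, with a white vertex for each exceptional curve and a black vertex for
each of the $N$ branches of the proper transform. Let $E_v$ be the curve of a
vertex $v$, and let $m_v$ and $A_v-1$ be the multiplicities along $E_v$ of $f$
and of the Jacobian of the resolution. So $m_v=A_v=1$ if $v$ is black. We
write $v'\sim v$ for adjacent vertices, and $\delta_v$ for the valence.

\num{1.2.}
From Hodge theory we need only the following, see [9, (3.13--14)] and [8].
The exponent $1$ has multiplicity $N-1$. A number $\alpha\in(0,1)$ has
multiplicity $\sum_v(-1+\sum_{v'\sim v}\{\alpha m_{v'}\})$, summed over the
vertices with $\alpha m_v\in\Z$, plus the number of edges joining two such
vertices. Here $\{\xi\}$ is the fractional part. Put
$\saw\xi=\{\xi\}-\frac12$ for $\xi\notin\Z$ and $\saw\xi=0$ for $\xi\in\Z$.
Then the multiplicity of $\alpha$ is
\[
\sum_{\alpha m_v\in\Z}\Bigl(\frac{\delta_v}2-1+
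\sum_{v'\sim v}\saw{\alpha m_{v'}}\Bigr).\tag{1.2.1}
\]

\num{1.3.}{\it Example.}
Put $\varphi(a)=(t^a-t)/(1-t^a)$. A quasihomogeneous $f$ with weights
$w_1,w_2$ has $\chi_f=\varphi(w_1)\varphi(w_2)$.

\num{1.4. Definition.}
For integers $e\ge1$ and $r\ge0$, put $r_{-1}=r$, $r_0=e$, and let $r_{i+1}$
be the remainder of $r_{i-1}$ modulo $r_i$, until $r_h=0$ (with $h\ge1$).
Given $a$, define $\ell_0,\dots,\ell_h$ by
\[
\ell_0=a,\qquad r_{i-1}\ell_i+r_i\ell_{i-1}=1\quad(1\le i\le h),\tag{1.4.1}
\]
and set
\[
\Phi_{e,r}(a)=\sum_{i=1}^h(-1)^{i-1}\varphi(\ell_{i-1})\varphi(\ell_i).
\]
Note that $\Phi_{1,r}=0$. We also set $\Phi_{0,r}=0$.

\num{1.5. Theorem.}
{\it Let $w_1,w_2$ be the weights of the root of the graph, and let
$e,r,a,a'$ be the invariants of an edge, cf.\ {\rm(2.1--2)}. Then
$\alpha_1=w_1+w_2$, and}
\[
\chi_f(t)=\varphi(w_1)\varphi(w_2)+
\sum_{\text{edges with }e\ge2}\bigl(\Phi_{e,r}(a')-\Phi_{e,r}(a)\bigr).
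\tag{1.5.1}
\]

\rem
For irreducible $f$ this is another form of [7, (1.5)], compare [3, \S6].
For reducible $f$, other descriptions of the spectrum are given in [8] by
splice components and in [2] by Newton polygons. In [2] the defect in
Hertling's inequality is already written as a sum over edges.

For $f=(x_1^n+x_2^n)(x_2^2+x_1^{2d})$ with $n$ even and $d>1$, we get
\[
\chi_f=\varphi\bigl(\tfrac1{n+2}\bigr)^2+t^{1/2}\bigl(
\varphi\bigl(\tfrac1{n+2d}\bigr)-\varphi\bigl(\tfrac1{n+2}\bigr)\bigr).
\]
Here $\alpha_\mu-\alpha_1=2-4/(n+2)$, whereas $12V_f\to1$ as $d\to\infty$.

\sect{2. Root of the resolution graph}

\num{2.1. Definition.}
A white vertex $v$ is {\it monomial of type} $(p,q)$, with $p\le q$ coprime,
if the order along $E_v$ is the monomial valuation with weights $p,q$ in some
coordinates $x_1,x_2$. Then $A_v=p+q$. The first exceptional curve is monomial
of type $(1,1)$ and has $A_v/m_v\le1$. We choose as {\it root} a monomial
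vertex $o$ for which $(A_o/m_o,\,q/p)$ is lexicographically minimal. From now
on $(p,q)$ is its type, and
\[
w_1=p/m_o,\qquad w_2=q/m_o,\qquad c=w_1+w_2\le1.
\]

\num{2.2.}
Orient the edges away from $o$. Let $b_v$ be the multiplicity of
$x_2^p-\lambda x_1^q$ along $E_v$, for general $\lambda$. The proper transform
of this curve meets $E_o$ transversally at a general point. So, for white $v$,
\[
\sum_{v'\sim v}m_{v'}=-E_v^2\,m_v,\qquad
\sum_{v'\sim v}b_{v'}=\begin{cases}-E_v^2\,b_v&\text{if }v\ne o,\\
-E_o^2\,b_o-1&\text{if }v=o.\end{cases}\tag{2.2.1}
\]
For an edge $\eps=(v\to v')$, let $(n,n')$ be the primitive vector in the
direction of $(b_v,b_{v'})$, and put
\[
e=nm_{v'}-n'm_v,\quad r=m_vA_{v'}-m_{v'}A_v,\quad a=n/m_v,\quad a'=n'/m_{v'}.
\]
We add the index $\eps$ when necessary. If $v'$ is black, then $(n,n')=(1,0)$
and $e=1$.

\num{2.3. Lemma.}
{\it {\rm(i)} We have $nA_{v'}-n'A_v=1$, and hence
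$(m_v,m_{v'})=e(A_v,A_{v'})+r(n,n')$.

\noindent{\rm(ii)} Let $\eps$ be the edge entering a white vertex $v\ne o$.
The edges $\eta$ leaving $v$ have $n_\eta=1$, except that exactly one has
$n_\eta=n'_\eps$ if $n'_\eps>1$.

\noindent{\rm(iii)} We have $b_o=pq$. Modulo $\Z$, and discarding zeros, the
numbers $b_{v'}/b_o$ for $v'\sim o$ are $p'/p$ and $-q'/q$, where
$pq'-p'q=1$.}

\begin{proof}
By (2.2.1), assertion (ii) amounts to saying that at most one $\eta$ has
$n_\eta>1$. Edges with a black end satisfy (i) and do not affect (ii), (iii).

Let $X_o$ be the surface obtained by only those blow-ups which are needed to
create $E_o$. It is toric. Its exceptional curves form a chain of primitive
vectors $(p_v,q_v)$, in which neighbors form a basis of $\Z^2$. Here
$A_v=p_v+q_v$ and $b_v=\min(pq_v,qp_v)$, which gives the assertions on $X_o$.

The resolution is obtained from $X_o$ by point blow-ups. If the center lies on
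a single exceptional curve $E_v$, the new curve has $(b,A)=(b_v,A_v+1)$. If it
lies on two, their pairs $(b,A)$ are added. Both operations preserve the
assertions.
\end{proof}

\num{2.4. Lemma.}
{\it {\rm(i)} Every edge satisfies $r\ge0$, $0\le e\le1/c$ and
$a'\le a\le w_2$. Moreover $A_v/m_v\ge c$ for all $v$, and $w_2\le1/2$.

\noindent{\rm(ii)} Assume that some edge has $e\ge2$. Then $c\le1/2$,
$w_2\le1/3$, and
\[
\sum_{e\ge2}(e-1)(a-a')\le1-c.\tag{2.4.1}
\]
If in addition $c<1/2$, then $1-2c\ge2w_1w_2$.}

\begin{proof}
Summing $b_vm_{v'}-b_{v'}m_v$ over $v'\sim v$ and using (2.2.1), we get
\[
\sum_\eta\frac{e_\eta}{n_\eta}=\frac{e_\eps}{n'_\eps}\quad(v\ne o),\qquad
\sum_\eta\frac{e_\eta}{n_\eta}=\frac{m_o}{pq}\quad(v=o),\tag{2.4.2}
\]
where $\eps$ enters $v$ and $\eta$ leaves $v$. So $e\ge0$, by induction from
the ends of the tree. Since $n_\eta\le n'_\eps$, we also get
\[
e_\eta\le e_\eps,\qquad a_\eta\le a'_\eps,\qquad
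\textstyle\sum_\eta e_\eta a_\eta\le e_\eps a'_\eps.\tag{2.4.3}
\]
We have $a-a'=e/m_vm_{v'}$, and $n\le q$ for the edges leaving $o$. Hence
$a'\le a\le w_2$.

Suppose that an edge $o\to v'$ has $r<0$. Then $A_{v'}/m_{v'}<c$, so $v'$ is
white and not monomial. Thus $E_{v'}$ arises by blowing up a point $\xi$ of
$E_o\subset X_o$, and then repeatedly the intersection of $E_o$ with the last
exceptional curve, and $\xi$ is not fixed by the torus. This gives $n=1$, and
$pqe\le m_o<e(p+q)$ by (2.4.2) and (2.3)(i). So $p=1$. But then a substitution
$x_2\mapsto x_2-\lambda x_1^q$ turns $\xi$ into a fixed point, and $v'$ is
monomial, a contradiction. At a white vertex $v\ne o$ we have
$m_v=e_\eps A_v+r_\eps n'_\eps=e_\eta A_v+r_\eta n_\eta$, so $r_\eps\ge0$
implies $r_\eta\ge0$. Hence $r\ge0$ everywhere, which gives $A_v/m_v\ge c$ and
$ec\le1$.

If $p=q$, then $w_2=c/2$. Otherwise take the edge $o\to v'$ pointing to the
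first exceptional curve. It has $n=q$, and $v'$ is monomial with a smaller
ratio of weights, so $r\ge1$. From $m_o=e(p+q)+rq$ we get $w_2\le1/(e+r)$.
Here $e+r\ge2$ because $c\le1$, and $e+r\ge3$ if $c\le1/2$. This proves the
bounds for $w_2$.

By (2.4.3), the sum of $e(a-a')$ over all edges is at most
$\sum e_\eta n_\eta/m_o$, taken over the edges leaving $o$. By (2.4.2),
(2.3)(iii) and $e_\eta\le m_o/(p+q)$, this is at most
\[
\frac1{pq}+\frac{(p-1/p)+(q-1/q)}{p+q}=1.
\]
Since $e-1\le(1-c)e$, we get (2.4.1). Finally, some edge leaving $o$ has
$e\ge2$ by (2.4.3). For this edge $1-2c=(e-2)c+ra$, which is at least $a$ if
it is not zero, and $a\ge ew_1w_2$ by (2.4.2).
\end{proof}

\rem
Two parts of this lemma are known. The minimum of $A_v/m_v$ is attained by a
monomial valuation according to Varchenko (see [6] for references), and the
growth of $A_v/m_v$ away from the minimum is due to Veys [10], cf.\ also
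[7, (3.5)].

\sect{3. Proof of Theorem (1.5)}

\num{3.1.}
We compute with power series in a root of $t$. Put
\[
\psi(a)=\frac{(1-t)(1+t^a)}{2(1-t^a)}=\varphi(a)+\psi(1),\qquad
\gamma=\frac{(1-t)^2}4=\psi(1)^2-t.
\]
By (1.2.1) and the symmetry, a white vertex $v$ contributes
$\delta_v/2-1\pm\sum_{v'}\saw{jm_{v'}/m_v}$ to the multiplicities of $j/m_v$
and $1+j/m_v$ respectively, for $0<j<m_v$. Since $\sum_v(\delta_v-2)=N-2$,
where $v$ runs over the white vertices, we get
\[
\chi_f=t+\sum_v\Bigl((\delta_v-2)\bigl(\psi(1)\psi(1/m_v)-\gamma\bigr)
+\Sigma_v\Bigr),\tag{3.1.1}
\]
with $\Sigma_v=(1-t)^2\sum_{v'\sim v}\sum_{j>0}\saw{jm_{v'}/m_v}t^{j/m_v}$.

\num{3.2.}
Put $L_v(\xi)=(1-t)^2\sum_{j>0}(j\xi-\saw{j\xi})t^{j/m_v}$. For integers with
$k,k'>0$ and $kl'-k'l=\pm1$ we have
\[
L_v(l'/k')-L_v(l/k)=\pm\bigl(\psi(k/m_v)\psi(k'/m_v)-\gamma\bigr).\tag{3.2.1}
\]
Indeed, up to the factor $\pm(1-t)^2$, both sides count by their first
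coordinate the nonzero lattice points of the cone spanned by $(k,l)$ and
$(k',l')$, with weight $1/2$ on the boundary.

Let $M_{v,v'}=L_v(m_{v'}/m_v)-L_v(b_{v'}/b_v)$, and sum over $v'\sim v$. If
$v\ne o$, the terms linear in $j$ cancel by (2.2.1). So do the terms
$\saw{jb_{v'}/b_v}$, because the $b_{v'}/b_v$ have an integral sum and at most
two of them are not integers. If $v=o$, these terms leave
$L_o(q'/q)-L_o(p'/p)$ by (2.3)(iii). Thus
\[
\sum_v\Sigma_v=\psi(w_1)\psi(w_2)-\gamma-\sum_v\sum_{v'\sim v}M_{v,v'}.
\tag{3.2.2}
\]

\num{3.3.}
Let $v\to v'$ be an edge with $e\ge1$. We use the classical signed
decomposition of a plane cone by continued fractions. Put
$\mathbf b_{-1}=(A_v,A_{v'})$, $\mathbf b_0=(n,n')$ and
$\mathbf b_{i+1}=[r_{i-1}/r_i]\mathbf b_i+\mathbf b_{i-1}$. By (2.3)(i) and
induction,
\[
\det(\mathbf b_{i-1},\mathbf b_i)=(-1)^{i-1},\qquad
r_{i-1}\mathbf b_i+r_i\mathbf b_{i-1}=(m_v,m_{v'}).
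\]
So $\mathbf b_i=(m_v\ell_i(a),m_{v'}\ell_i(a'))$ for $i\ge0$. If $v'$ is
white, (2.4)(i) now gives
\[
0<\ell_0\le w_2<c\le\ell_1<\dots<\ell_h=1/r_{h-1}\qquad
\text{for }\ell_0\in[a',a].\tag{3.3.1}
\]
By (3.2.1), $M_{v,v'}$ is the value at $\ell_0=a$ of
\[
\sum_{i=1}^h(-1)^{i-1}\bigl(\psi(\ell_{i-1})\psi(\ell_i)-\gamma\bigr)
=\Phi_{e,r}(\ell_0)+\psi(1)\psi(\ell_0)+(\text{a term independent of }\ell_0).
\]
If $v'$ is black, this gives $M_{v,v'}=\psi(1)\psi(a)-\gamma$. If $v'$ is
white, $-M_{v',v}$ is the value at $\ell_0=a'$, so that
\[
M_{v,v'}+M_{v',v}=\Phi_{e,r}(a)-\Phi_{e,r}(a')+\psi(1)(\psi(a)-\psi(a')).
\]
This holds trivially if $e=0$. By (2.3)(ii--iii), the terms $\psi(a)$ and
$-\psi(a')$ of all edges add up to
$\psi(w_1)+\psi(w_2)+\sum_v(\delta_v-2)\psi(1/m_v)$. Substituting in (3.2.2)
and (3.1.1), we find that $\chi_f$ minus the sum over the edges in (1.5.1) is
\[
t+\gamma+\psi(w_1)\psi(w_2)-\psi(1)(\psi(w_1)+\psi(w_2))
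=\varphi(w_1)\varphi(w_2).
\]
This series begins with $t^c$, and the edge terms have order $>c$ by (3.3.1).
So $\alpha_1=c$. \qed

\sect{4. Decomposition of the spectrum}

\num{4.1.}
Put $t=\exp(2\sqrt{-1}\,x)$ and $u=(x/\pi)^2$. Even functions of $x$ are
written as series $H=\sum H_ku^k$, and $H'=dH/du$. Let $z_k=\zeta(2k)$, so
that $z_1=1.6449\ldots$, $z_2=1.0823\ldots$, $z_3=1.0173\ldots$,
$z_4=1.0040\ldots$. Put $g=x/\sin x$. Then
\[
Y:=ug'/g=\sum_{k\ge1}z_ku^k,\qquad
x\cot ax=\frac1a-2\sum_{k\ge1}z_ka^{2k-1}u^k,
\]
and $g_k=2(1-4^{-k}+9^{-k}-\cdots)$ increases to $2$, with $g_3>1.971$ and
$g_4>1.992$. For $H_0>0$ define $\rho_k(H)$ by
\[
\log(H/H_0)=-\sum_{k\ge1}\rho_k(H)z_ku^k/k.
\]
In particular $\rho_k(\sin ax/x)=a^{2k}$. Let
\[
C=t^{-1}\chi_f(t)=\sum_i\cos2(\alpha_i-1)x,\qquad U=gC,\qquad W=g^2C.
\]
The numbers $\rho_k:=\rho_k(C)$ are the normalized cumulants of the
introduction, and $\rho_1=12V_f$. We also need
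\[
F^\beta=\frac{\beta\sin(1-\beta)x}{(1-\beta)\sin\beta x},\qquad
D(\beta)=x\cot\beta x-x\cot x=\frac{1-\beta}\beta\,gF^\beta,
\]
with $F^0=1/g$ and $F^{1/2}=1$, and
\[
S(a)=-\frac{\partial D(a)}{\partial a}=\frac{x^2}{\sin^2ax}
=\frac1{a^2}+\sum_{k\ge1}2(2k-1)z_ka^{2k-2}u^k.
\]
The series $S(a)\cos ax$ is obtained from the last one by replacing $2z_k$
with $-g_k$. The addition formula for the cotangent, and its derivative with
$a+b$ fixed, give
\begin{gather}
D(a)D(b)=g^2+(x\cot ax+x\cot bx)D(a+b),\tag{4.1.1}\\
S(a)D(b)-S(b)D(a)=(S(a)-S(b))D(a+b).\tag{4.1.2}
\end{gather}

\num{4.2.}
{\it In the rest of this section we assume that some edge has $e\ge2$.}
We have $g\varphi(a)=t^{1/2}D(a)$ and $d\ell_i/d\ell_0=(-1)^ir_i/e$. So
(1.5.1) becomes
\begin{gather}
W=D(w_1)D(w_2)+\sum_{e\ge2}\int_{a'}^a\sum_{i=1}^hT_i\,\frac{d\ell_0}e,
\tag{4.2.1}\\
T_i=r_{i-1}S(\ell_{i-1})D(\ell_i)-r_iS(\ell_i)D(\ell_{i-1}).\notag
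\end{gather}
Fix $i$, and write now $(n,n',a,b)$ for $(r_{i-1},r_i,\ell_{i-1},\ell_i)$. Then
$nb+n'a=1$, $a<b$ and $c\le b$. If $n=1$, then $T_i=0$. Otherwise $a\le1/3$,
because $a\le w_2$ or $a\le1/r_{i-2}$. If $n=2$, a direct computation gives
$T_i=2gS(a)$ for $n'=0$ and $T_i=2gS(a)\cos ax$ for $n'=1$. If $n\ge3$,
(4.1.2) gives
\[
T_i=(n-n')S(a)D(b)+n'(S(a)-S(b))D(a+b).
\]
If the second term is present, then $3b+a\le1$, hence $a+b\le1/2$ and
$a^2+b^2\le1/8$.

Thus $T_i$ is a sum of {\it pieces} $\kappa\,gF^\beta G$ with
$c\le\beta\le1/2$ and weight $\kappa>0$, at most one of each of the following
types:

\smallskip
(I) $G=S(a)$, or $G=S(a)\cos ax$ with $\beta=1/2$ and $2c\le1-a$.

(II) $G=(S(a)-S(b))/(b^2-a^2)$.
\smallskip

\noindent
Put $\Delta_i=n(n-1)-n'(n'-1)\ge2(n-1)$. In type (I) we have
$\kappa\le\Delta_i$, since $1/b\le n+n'$. In type (II),
\[
\kappa=n'(1-a-b)(b-a)\le n'b(1-b)\le(n-1)^2/n^2\le\Delta_i/9.
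\]
Since $\sum_i\Delta_i=e(e-1)$, it follows from (2.4.1) that {\it the total
weight in {\rm(4.2.1)} is at most $1-c$ for type {\rm(I)}, and at most
$(1-c)/9$ for type {\rm(II)}.}

\num{4.3. Proposition.}
{\it There are real measures $\omega_i$ on $[c,1/2]$ such that
\[
U=g+\int F^\beta d\omega_0(\beta)+E,\qquad
E=\sum_{i\ge1}u^i\int F^\beta d\omega_i(\beta),\tag{4.3.1}
\]
with the following properties.

\noindent{\rm(i)} $\omega_0$ is positive of mass $\mu-1$, and
$\omega_0(\{c\})\ge(1-c)/w_1w_2\ge4(1-c)/c^2$.

\noindent{\rm(ii)} $E_1\le0$.

\noindent{\rm(iii)} For $i\ge1$ the total variation of $\omega_i$ is at most
$(1-c)K_i$, where $K_1=6.6$, $K_2=1.7$, and $K_i=0.3\cdot4^{3-i}$ for $i\ge3$.
If $c=1/2$, it is at most $2iz_i9^{1-i}$.}

\begin{proof}
Apply (4.1.1) to $D(w_1)D(w_2)$, divide (4.2.1) by $g$, and expand
$x\cot w_1x+x\cot w_2x$ and the factors $G$ in powers of $u$. This gives
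(4.3.1) and (i). The root contributes $-2z_1(1-c)$ to $E_1$, type (I) at most
$2z_1(1-c)$, and type (II) nothing. This gives (ii). Their contributions to the
total variation of $\omega_i$ are at most $(1-c)z_i$ times
\[
2\cdot9^{1-i},\qquad2(2i-1)9^{1-i},\qquad\tfrac29(2i-1)8^{2-i}
\]
respectively. The last one is absent if $i=1$, and also if $c=1/2$ (as then
$e\le2$). So we get (iii).
\end{proof}

\num{4.4. Lemma.}
{\it We have $\rho_2<\rho_1\le2-2c$. Moreover $C$ has a real zero $u$ with
$1<u\le(1-w_1)^{-2}$.}

\begin{proof}
The function $H_0\rho_1(H)=-H_1/z_1$ is linear in $H$. The function
$-H_0\rho_2(H)=(2H_2-H_1^2/H_0)/z_2$ is concave and homogeneous, hence
superadditive. The pairs $(\rho_1,\rho_1-\rho_2)$ add under products, and for
$D(\beta)$, $S(a)$, $S(a)\cos ax$, $S(a)-S(b)$ they are respectively
\[
(-2\beta,\,2\beta(1-\beta)(1-2\beta)),\quad(-2a^2,\,2a^4-2a^2),\quad
(a^2,\,a^2-13a^4),\quad(0,\,-12a^2b^2).
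\]
So $D(w_1)D(w_2)$ and all the pieces have $\rho_1\le-2c$, and therefore
$\rho_1-2=\rho_1(W)\le-2c$.

The value of $H_0(\rho_1-\rho_2)$ on a piece is at least $-2\kappa$ in type
(I) and $-12\kappa$ in type (II), so at least $-\frac{10}3(1-c)$ in total. On
$D(w_1)D(w_2)$ it is at least $4(1-w_1)(1-w_2)(2-c)\ge6(1-c)$, because
$1-2w_1\ge2w_2$ and $1-2w_2\ge2w_1$. Hence $\rho_1>\rho_2$.

By (4.3.1), $C=1$ at $x=\pi$. At $x=\pi/(1-w_1)\le4\pi/3$ we have $D(w_1)=0$
and $g<0$, while all the factors $F^\beta$ and $G$ are positive. So $C\le0$
there.
\end{proof}

\rem
The inequality $\rho_1\le2-2c$ is Br\'elivet's theorem [2].

\sect{5. Bernoulli moments of exponents}

\noindent
Following [3], define the Bernoulli moments by
\[
\sum_{k\ge0}\Gamma_{2k}(f,\nu)\frac{T^{2k}}{(2k)!}
=\Bigl(\frac{T/2}{\sinh(T/2)}\Bigr)^\nu\sum_i\exp((\alpha_i-1)T).
\]
So $(-1)^k\Gamma_{2k}(f,\nu)$ is a positive multiple of $(g^\nu C)_k$. For
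curves, the strong form of the conjecture of [3] reads as follows.

\num{5.1. Conjecture.}
$(-1)^k\Gamma_{2k}(f,\alpha_\mu-\alpha_1)\ge0$ for all $k$.

\medskip
Since $12V_f\le\alpha_\mu-\alpha_1$ by [2], this is a special case of the next
theorem.

\num{5.2. Theorem.}
{\it Let $f$ be any reduced plane curve singularity. Then
$(-1)^k\Gamma_{2k}(f,\nu)\ge0$ holds for all $k$ if and only if
$\nu\ge12V_f$. In this case the inequalities are strict for $k\ge2$, unless
$f$ is a node.}

\begin{proof}
The inequality for $k=1$ says exactly that $\nu\ge\rho_1$. Positive powers of
$g$ have positive coefficients, so it remains to treat $\nu=\rho_1$. Put
\[
\Gamma=g^{\rho_1}C=\mu\exp\sum_{k\ge2}(\rho_1-\rho_k)z_ku^k/k.\tag{5.2.1}
\]
If no edge has $e\ge2$, then $\rho_k=\sum_j((1-w_j)^{2k}-w_j^{2k})$ by (1.5).
As $w_j\le1/2$, this is smaller than $\rho_1$ for $k\ge2$, unless
$w_1=w_2=1/2$, in which case $\mu=1$ and $\Gamma=1$. So we may use Section 4.
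Put
\[
s=\rho_1-1,\qquad\theta=1-s,\qquad y=1-2c,\qquad\sigma=1-2\beta,\qquad
\vartheta=2\beta.
\]
Then $\theta\ge2c$ by (4.4), and $0\le\sigma\le y<1$ on $[c,1/2]$. Let
$R_k(H)=kH_k+(YH)_k$. Since $\Gamma=g^sU$, we have
\[
u\Gamma'=g^sQ,\qquad Q=uU'+sYU,\qquad Q_k=\theta\,kU_k+s\,R_k(U).\tag{5.2.2}
\]
Here $Q_0=Q_1=0$, and $Q_2>0$ by (4.4). From $U_1=-z_1\mu s$ and (4.3)(ii) we
get
\[
\mu s\ge-1+\int\sigma\,d\omega_0,\qquad
\mu\theta\le2+\int\vartheta\,d\omega_0.\tag{5.2.3}
\]

Let $\gamma_3=0.65$ and $\gamma_k=0.27$ for $k\ge4$. We claim that
\[
kU_k+\gamma_k\mu s>0,\qquad R_k(U)-\gamma_k\mu\theta>0\qquad(k\ge3).
\tag{5.2.4}
\]
If $s\ge0$, this gives $Q_k>0$ for all $k\ge2$, and the theorem follows from
(5.2.2).

Since $R_k(g)=2kg_k$, the left hand sides in (5.2.4) are at least
\begin{gather}
(kg_k-\gamma_k)+\int(kF^\beta_k+\gamma_k\sigma)\,d\omega_0-k|E_k|,
\tag{5.2.5}\\
2(kg_k-\gamma_k)+\int(R_k(F^\beta)-\gamma_k\vartheta)\,d\omega_0-|R_k(E)|.
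\tag{5.2.6}
\end{gather}
Both integrands are nonnegative by (5.3) below. We keep only the atom at $c$,
whose mass is at least $16(1-c)/(1-y)^2$, and divide everything by
$1-c=(1+y)/2$.

By (5.3)(i), the integrand in (5.2.5) is at least $0.459\sigma(1-\sigma)$ for
$k=3$, and $0.165\sigma$ for $k\ge4$. So the first two terms give at least
\[
\frac{10.5}{1+y}+\frac{7.3y}{1-y}\quad(k=3),\qquad
\frac{15.3}{1+y}+\frac{2.6y}{(1-y)^2}\quad(k\ge4).
\]
These functions are convex, and their tangents at $y=1/2$ lie above $2+24.5y$
on $[0,1]$. On the other hand, (4.3)(iii) and (5.3)(i) give
\[
k|E_k|/(1-c)\le0.9+24.5y\qquad(k\ge3).\tag{5.2.7}
\]
Indeed, for $k=3$ we get the bound $3(K_3+(0.812K_1+1.645K_2)y)$. For $k\ge4$,
using $K_i\le27.2\cdot4^{-i}$, we get
$k4^{-k}(27.2+354(k-1)y)\le0.43+16.6y$. So (5.2.5) is positive.

By (5.3)(ii) and the inequality
$A/(1+y)+B/(1-y)\ge(\sqrt A+\sqrt B)^2/2$, the first two terms of (5.2.6) give
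at least
\[
\frac{21}{1+y}+\frac{0.8}{1-y}>14.9\quad(k=3),\qquad
\frac{30.7}{1+y}+\frac{1.6}{1-y}>23\quad(k\ge4).
\]
For $1\le i\le k$ we have
$R_k(u^iF^\beta)=R_{k-i}(F^\beta)+iF^\beta_{k-i}$. By (5.3) and
$\sigma+\vartheta=1$, its absolute value is at most $1.7i$, and at most $1.1$
if $(k,i)=(3,1)$. So $|R_k(E)|/(1-c)$ is at most
$1.1K_1+3.4K_2+5.1K_3<14.6$ for $k=3$, and at most $1.7\sum iK_i<19.3$ for
$k\ge4$. This proves (5.2.4).

It remains to treat the case $s<0$. If $c<1/2$, then (5.2.3), (4.3)(i) and
(2.4)(ii) give $\mu s\ge-1+2(1-c)>0$. So $c=1/2$, $\mu\ge9$ and $s\ge-1/9$. Now
$U=g+(\mu-1)+E$ with $|E_i|\le2iz_i9^{1-i}$, and
\[
Q_k=(1+s)kg_k+s(\mu-1)z_k+kE_k+s(YE)_k.
\]
For $k\ge3$, the increments of these four terms from $k-1$ to $k$ are at least
\[
\tfrac89g_3>1.75,\qquad0,\qquad-1.19,\qquad
-\tfrac19\Bigl((z_1-z_2)|E_1|+z_1\sum_{i\ge2}|E_i|\Bigr)>-0.32.
\]
So $(1-u)Q$ has positive coefficients from degree $2$ on. The coefficients of
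$g^s/(1-u)=\exp\sum(1+sz_k)u^k/k$ are positive as well, and we conclude again
by (5.2.2).
\end{proof}

\num{5.3. Lemma.}
{\it Let $0\le\beta\le1/2$, $F=F^\beta$, $\sigma=1-2\beta$ and
$\vartheta=2\beta$.

\noindent{\rm(i)} We have $F_1=-z_1\sigma$, $|F_2|\le0.812\sigma$,
$0\le-3F_3\le0.191\sigma(1+2\sigma)$, and $|F_k|\le6.7\cdot4^{-k}\sigma$ for
$k\ge4$. In particular $|F_k|\le13\cdot4^{-k}\sigma$ for $k\ge1$.

\noindent{\rm(ii)} We have $|R_k(F)|\le1.7\vartheta$ for all $k$,
$|R_2(F)|\le1.1\vartheta$, $R_3(F)\ge0.7\vartheta$, and
$R_k(F)\ge0.37\vartheta$ for $k\ge4$.}

\begin{proof}
From $\rho_k(F)=(1-\beta)^{2k}-\beta^{2k}$, $z_1^2=\frac52z_2$ and
$z_1z_2=\frac74z_3$, we get $F_1$ and
\[
F_2=\tfrac14z_2\sigma(5\sigma-1-\sigma^2),\qquad
F_3=-\tfrac1{16}z_3\sigma(1-7\sigma+15\sigma^2-7\sigma^3+\sigma^4).
\]
The quartic equals $(1-\frac72\sigma+\sigma^2)^2+\frac34\sigma^2$. It is convex
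on $[0,1]$, hence at most $1+2\sigma$. This gives (i) for $k\le3$.

Put $\lambda_k=(2\pi)^{2k}/(2k+1)!$, so that $\lambda_k<13$ for all $k$ and
$\lambda_k<6.7$ for $k\ge4$. The identity
$(2\sigma+\vartheta)F=\vartheta\cos\sigma x+\vartheta\sin\sigma x\cot\beta x$
gives
\[
4^k(2\sigma+\vartheta)|F_k|\le\sigma\Bigl(2\lambda_k\sigma^{2k}
+(2k+1)\lambda_k\sigma^{2k-1}\vartheta
+4\sum_{j=1}^kz_j\lambda_{k-j}\sigma^{2k-2j}\vartheta^{2j}\Bigr).
\]
For $k\ge4$, the polynomial in parentheses is bounded coefficientwise by
$6.7(2\sigma+\vartheta)(\sigma+\vartheta)^{2k-1}$. This completes (i).

We have $\sum R_k(F)u^k=u(gF)'/g$, and the expansion of $D(\beta)$ gives
\[
(gF)_k=\vartheta z_k(1+\beta+\dots+\beta^{2k-2})\qquad(k\ge1).\tag{5.3.1}
\]
Hence $R_0(F)=0$, $R_1(F)=z_1\vartheta$, and
\[
R_2(F)=z_2\vartheta\bigl(2\beta+2\beta^2-\tfrac12\bigr),\qquad
R_3(F)=z_3\vartheta\bigl(\tfrac{13}{16}-(1+\beta)(\tfrac12\beta-3\beta^3)\bigr).
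\]
As $-\frac18\le\frac12\beta-3\beta^3<0.079$, we get (ii) for $k\le3$. In
general, differentiating $D(\beta)$ gives
\[
\frac{u(gF)'}g=\frac\vartheta{4-2\vartheta}\Bigl(g-\cos x
-\frac{\sin x}x\sum_{j\ge1}4jz_j\beta^{2j-1}u^j\Bigr).
\]
Let $k\ge4$. Then $1.75\le(g-\cos x)_k\le2.03$. The $j$-th term of the last
product contributes to the coefficient of $u^k$ in the parentheses with sign
$(-1)^{k-j+1}$, and with absolute value at most
$8\cdot4^{-k}jz_j\lambda_{k-j}\vartheta$. For $k=4$, the negative contributions
total at most $1.01\vartheta$ and the positive ones at most $1.26\vartheta$.
For $k\ge5$, each total is at most
$8\cdot4^{-k}kz_k\cdot21.4\,\vartheta<\vartheta$, because $jz_j$ increases and
$\sum\lambda_{2i}=\sum\lambda_{2i+1}=\sinh(2\pi)/4\pi<21.4$. Therefore
\[
0.37\vartheta\le\vartheta\,\frac{1.75-1.01\vartheta}{4-2\vartheta}\le R_k(F)
\le\vartheta\,\frac{2.03+1.26\vartheta}{4-2\vartheta}\le1.7\vartheta.\qedhere
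\]
\end{proof}

\sect{6. Cumulants of exponents}

\noindent
Theorem (5.2) says that the series $\Gamma$ in (5.2.1) has nonnegative
coefficients. The next theorem says the same of its logarithm.

\num{6.1. Theorem.}
{\it Every reduced plane curve singularity satisfies $\rho_2\le\rho_1$ and
$\rho_3\le\rho_1$. There is an absolute constant $\mu_0$ such that, if
$\mu\ge\mu_0$, then $\rho_k\le\rho_1$ for all $k$.}

\rem
Only finitely many topological types have $\mu<\mu_0$. Our proof gives no value
for $\mu_0$. The bound is asymptotically attained by the singularities $A_\mu$,
for which every $\rho_k$ tends to $1$.

\medskip
Put $p_k(H)=z_k\rho_k(H)$, so that $-uH'/H=\sum p_k(H)u^k$. If $H_0=1$, we have
Newton's relations
\[
p_k=-kH_k-\sum_{0<i<k}H_ip_{k-i}.\tag{6.1.1}
\]

\num{6.2. Lemma.}
{\it Let $F=\int F^\beta dP(\beta)$ for a probability measure $P$ on $[0,1/2]$.
Put $\theta=\int2\beta\,dP$ and $s=1-\theta$, and assume $0<\theta<1$. Then $F$
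has no zero in $|u|\le1$, and $\sup_{k\ge4}(p_k(F)-z_ks)<0$.}

\begin{proof}
We have $p_1(F)=z_1s$, and $p_2(F)\le z_2s$ by the superadditivity used in
(4.4).

Assume first $\theta\le2/3$. Put $J=(1-u)gF$ and $M=1-z_4\theta$. Then
\[
p_k(F)-z_ks=p_k(J)-1+z_k\theta\le p_k(J)-M\qquad(k\ge4).\tag{6.2.1}
\]
By (5.3.1), $J_1=z_1\theta-1$, and for $k\ge2$ the number $J_k/\theta$ is an
average of
\[
z_k(\beta^{2k-3}+\beta^{2k-2})-(z_{k-1}-z_k)(1+\beta+\dots+\beta^{2k-4}).
\]
For $k=3$ this is $z_3-z_2+(1+\beta)(z_3\beta^3-(z_2-z_3)\beta)$, where the last
factor lies in $[-0.007,0.095]$. For other $k$ we bound the two terms
separately. We get
\[
-0.563\theta\le J_2\le0.25\theta,\qquad|J_3|\le0.078\theta,\qquad
|J_k|\le0.048\cdot4^{4-k}\theta\quad(k\ge4).
\]
We have $|p_1(J)|\le M$ and
$-M\le J_1^2-\theta/2\le p_2(J)\le1-z_2\theta\le M$. If $k\ge3$ and
$|p_i(J)|\le M$ for $i<k$, then (6.1.1) gives
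\[
|p_k(J)|\le M(|J_1|+|J_2|)+(0.234+0.04M)\theta
\le M\bigl(|J_1|+0.61\theta+0.234\theta/M\bigr).\tag{6.2.2}
\]
The last factor is a convex function of $\theta$, equal to $1$ at $0$ and
smaller than $0.98$ at $2/3$. So it is smaller than $1$, and the induction
continues. This factor also bounds $\sum_{i\ge1}|J_i|$, and both assertions
follow.

Now assume $s\le1/3$, and write $p_k$ for $p_k(F)$. By (5.3)(i),
$\sum_{i\ge1}|F_i|\le2.7s<1$, so there is no zero. We have
$z_1^2s^2-1.624s\le p_2\le z_2s$. Hence $|p_2|\le z_1s$ and
$|F_2p_2|=|p_2(z_1^2s^2-p_2)|/2\le0.2s$. Next,
\[
p_3=z_1^3s^3-3z_1sF_2-3F_3\ge s(4.45s^2-4.01s)\ge-s.
\]
Comparing the coefficients of $u^3$ in $uF'+sYF=F\sum(z_ks-p_k)u^k$ and using
(5.3), we get
\[
z_3s-p_3\ge3\theta F_3+sR_3(F)\ge(0.7-0.573)s\theta,
\]
so that $|p_3|\le s$. Then (6.1.1) gives
$|p_4|\le(0.549+0.2+0.105+0.105)s\le0.98s$, and by induction
$|p_k|\le(2.831s+0.034)s\le0.98s$ for $k\ge5$.
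\end{proof}

\num{6.3.}{\it Proof of} (6.1).
The first assertion follows from (5.2) and (5.2.1). Suppose the second is
false. Then there is a sequence of curves with $\mu\to\infty$, each satisfying
$p_k(U)>z_ks$ for some $k\ge4$. We use the notation of the proof of (5.2). As
seen there, each of these curves has an edge with $e\ge2$.

Put $P=\omega_0/(\mu-1)$, $F=\int F^\beta dP$ and $\bar s=\int\sigma\,dP$. For
functions of $u$, the symbol $O(\cdot)$ will denote a holomorphic function with
a uniform bound on $|u|\le3$. By (4.3),
\[
U/\mu=F+\frac{2u}{\mu(1-u)}+O(1/\mu),\qquad s=\bar s+O(1/\mu).\tag{6.3.1}
\]
Passing to a subsequence, we may assume that $P$ converges weakly. Then $F$
tends to a limit $F^\infty$ uniformly on $|u|\le3$, and $\theta$ tends to a
limit $\theta_\infty$.

Let $u_1=1/\tau$ be the smallest zero of $C$ in $(1,\infty)$. By (4.4),
$u_1\le16/9$ and $1-\tau\le c\le\theta/2$. Suppose that
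$H=\tilde H+\epsilon u/(1-u)$ vanishes at $u_1$, where $\tilde H$ is
holomorphic on $|u|\le3$ and $H_0=1$. Then $\hat H=(1-u)H/(1-\tau u)$ is
holomorphic there, and for $k\ge1$
\[
\begin{gathered}
p_k(H)=p_k(\hat H)-(1-\tau^k),\qquad\hat H_1=H_1-(1-\tau),\\
\hat H_k=\tilde H_k+(u_1-1)\sum_{i\ge k}\tilde H_iu_1^{i-k}.
\end{gathered}\tag{6.3.2}
\]
We show that, far enough in the sequence, $p_k(U)\le z_ks$ for all $k\ge4$.
This will be a contradiction.

\smallskip
(a) {\it Case} $0<\theta_\infty<1$. Take $H=U/\mu$. The function $(1-u)H$ is
positive at $u=1$. It tends to $(1-u)F^\infty$, which is negative just to the
right of $1$ by (6.2). So $u_1\to1$, and $\hat H\to F^\infty$ uniformly on
$|u|\le3$. As $F^\infty$ has no zero in $|u|\le1$, we have
$p_k(\hat H)\to p_k(F^\infty)$ uniformly in $k$. Now apply (6.2) and (6.3.2).

\smallskip
(b) {\it Case} $\theta_\infty=0$. Take $H=(1-u)W/\mu$, and put $J=(1-u)gF$ and
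$M=1-z_4\theta$. By (4.3)(i), $1/\mu\le c^2=O(\theta^2)$. So (6.3.1--2) give,
for small $\theta$,
\[
|\hat H_1|\le1-1.14\theta,\qquad\hat H_k=J_k+O(3^{-k}\theta^2)\quad(k\ge2).
\]
Then $|p_1(\hat H)|\le M$ and $0\le p_2(\hat H)\le1-1.15\theta+O(\theta^2)\le M$.
The induction (6.2.2) applies to $\hat H$, the last factor being at most
$1-0.29\theta+O(\theta^2)$. Hence $p_k(H)\le M$, and we conclude as in (6.2.1).

\smallskip
(c) {\it Case} $\theta_\infty=1$. Take $H=U/\mu$, and put
$\eta=\bar s+1/\mu\to0$. Then $\tilde H=1+O(\eta)$ by (5.3)(i). The two formulas
for $\hat H_1$ give $1-\tau=2/\mu+O(\eta^2)$. Moreover
$p_k(\hat H)=-k\tilde H_k+O(\eta^2)$ uniformly in $k$, where
$\mu\tilde H_k=(\mu-1)F_k+g_k-2+E_k$. For $k\ge4$ we have
$1-\tau^k\ge8/\mu+O(\eta^2)$, $k|F_k|\le0.11\bar s$ and $k(2-g_k)\le0.04$. With
(5.2.3) and (5.2.7), this gives
\[
z_ks-p_k(U)\ge0.89\bar s+(6-24.5y)/\mu+O(\eta^2).
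\]
By (4.3)(i), $\mu\bar s\ge8y(1+y)/(1-y)^2\ge8y+24y^2$. Since
$6-24.5y+0.8(8y+24y^2)>1$, the right hand side is at least
$0.09\eta+O(\eta^2)$, which is positive for small $\eta$. \qed

\sect{References}

\begin{itemize}
\item[{[1]}] E. Becerra, L. Katzarkov and E. Lupercio, A counterexample to
Hertling's variance conjecture, preprint (arXiv:2612.09166).

\item[{[2]}] T. Br\'elivet, The Hertling conjecture in dimension 2, preprint
(math/0405489).

\item[{[3]}] T. Br\'elivet and C. Hertling, Bernoulli moments of spectral
numbers and Hodge numbers, J. Singul. 20 (2020) (math/0405501).

\item[{[4]}] C. Hertling, Frobenius manifolds and variance of the spectral
numbers, in New Developments in Singularity Theory, Kluwer, 2001,
pp.~235--255.

\item[{[5]}] S.-J. Jung, I.-K. Kim, M. Saito and Y. Yoon, Some remarks on
Hertling's conjecture on variance, preprint (arXiv:2612.34914).

\item[{[6]}] E. Paemurru, Reading the log canonical threshold of a plane curve
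singularity from its Newton polyhedron, arXiv:2404.18238.

\item[{[7]}] M. Saito, Exponents of an irreducible plane curve singularity,
preprint (math/0009133).

\item[{[8]}] R. Schrauwen, J. Steenbrink and J. Stevens, Spectral pairs and the
topology of curve singularities, Proc. Symp. Pure Math. 53 (1991) 305--328.

\item[{[9]}] J. Steenbrink, Mixed Hodge structure on the vanishing cohomology,
in Real and Complex Singularities (Oslo, 1976), Sijthoff \& Noordhoff, 1977,
pp.~525--563.

\item[{[10]}] W. Veys, Determination of the poles of the topological zeta
function for curves, Manuscripta Math. 87 (1995) 435--448.
\end{itemize}

\end{document}
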